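\documentclass{amsart}
\usepackage{amssymb}

\title[Isotriviality from finitely many points]
{Isotriviality of overconvergent $F$-isocrystals from finitely many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\bF{\mathbf F}
\newcommand\bQ{\mathbf Q}
\newcommand\bZ{\mathbf Z}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A semisimple overconvergent $F$-isocrystal of rank $r$ on a curve over $\bF_q$ is shown to be isotrivial as soon as it is absolutely unit-root at more than $10\,q^{\lfloor r/2\rfloor}\chi$ points, where $\chi$ measures the genus and the ramification. The bound is independent of the coefficient field, and it gives a finite criterion on every smooth variety. For odd $q$, with points counted with natural multiplicities, it is optimal up to an absolute constant. In rank two we find the exact bound.
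\end{abstract}

\maketitle

\section{Introduction}
We ask how many closed points are needed to detect that an overconvergent $F$-isocrystal over a finite field is isotrivial, that is, constant on some finite \'etale covering.

Let $X$ be a geometrically connected smooth variety over $\bF_q$, and let $M$ be an overconvergent $F$-isocrystal on $X$ with coefficients in $\overline{\bQ}_p$. At a closed point $x$, the ratio of two Frobenius eigenvalues of one irreducible constituent of $M$ is an algebraic number. We call $M$ \emph{absolutely unit-root at $x$} if all these ratios are units at all places above $p$, and \emph{absolutely unit-root} if this holds for every $x$. For unit-root $M$, this is the notion introduced by Koshikawa. He proved in \cite[Theorem 1.2]{Kos} that a unit-root and absolutely unit-root $M$ is isotrivial if it is semisimple or if its irreducible constituents have determinants of finite order. If both hold, $M$ is trivial on a finite \'etale covering.

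We replace his condition at all closed points by a condition at an explicit number of arbitrary points. The main case is that of a geometrically connected smooth curve $C$ over $\bF_q$. Let $\overline C$ be its smooth compactification, of genus $g$, and put
\[
\chi(C,M)=\max\Bigl\{0,\ 2g-2+\sum_{z\in\overline C\smallsetminus C}(1+b_z)\deg z\Bigr\},
\]
where $b_z$ is the largest break of the local monodromy of $M$ at $z$. Thus $b_z=0$ if $M$ is tame at $z$. For a set $S$ of closed points and a finite extension $\bF$ of $\bF_q$, put
\[
|S|_{\bF}=\sum_{x\in S}\,[\bF\cdot\bF_q(x):\bF].
\]
We always have $|S|_{\bF}\geq\#S$, and $|S|_{\bF_q}$ is the number of geometric points of $S$.

\begin{thm}\label{curve}
Let $M$ be an overconvergent $F$-isocrystal of rank $r$ on $C$ which is not absolutely unit-root, and let $S$ be the set of closed points at which it is absolutely unit-root. Then
\[
\#S\leq 10\,q^{\lfloor r/2\rfloor}\chi(C,M),
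\qquad\text{and}\qquad
\#S\leq\frac{q-1}{2}\,\chi(C,M)\quad\text{if } r=2.
\]
Suppose that the characteristic polynomials of Frobenius have coefficients in a number field $E$, and that the residue fields of $E$ above $p$ embed in $\bF$. Then both inequalities hold with $|S|_{\bF}$ in place of $\#S$.
\end{thm}

For every odd $q$ and every even $r$, Example~\ref{sharp} has $\bF=\bF_q$ and
\begin{equation}\label{equality}
|S|_{\bF}=\frac{q^{r/2}-1}{2}\,\chi(C,M)>0 .
\end{equation}
Adding a trivial summand gives examples of odd rank. So, for odd $q$, our bound on $|S|_{\bF}$ is attained when $r=2$, and is within a factor $30$ of the best possible one for every $r\geq2$.

Now let $X$ have any dimension. Twist each irreducible constituent of $M$ so that its determinant has finite order, and let $\rho$ be the sum of $\ell$-adic companions of these twists (see Theorem~\ref{companions}). We call a morphism $C\to X$ a \emph{test curve} for $M$ if $\rho(\pi_1(C))$ has finite index in $\rho(\pi_1(X))$. Test curves always exist \cite[Lemma 6 and Theorem 8]{Katz}. If $X$ is projective, any smooth curve that is a complete intersection of ample divisors is a test curve for all $M$ at once, by the Lefschetz theorem.

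\begin{thm}\label{isotrivial}
Let $M$ be an overconvergent $F$-isocrystal on $X$ whose irreducible constituents have rank at most $r$, and let $C\to X$ be a test curve for $M$. Suppose that more than
\[
10\,q^{\lfloor r/2\rfloor}\chi(C,M|_C)
\]
closed points of $C$ map to points at which $M$ is absolutely unit-root.

Then $M$ is absolutely unit-root. It is isotrivial if it is semisimple, and also if all its irreducible constituents have determinants of finite order. Under both conditions it is trivial on a finite \'etale covering of $X$.
\end{thm}

Note that $M$ is not assumed to be unit-root. Koshikawa's theorem supplies the last step of the proof. The new input is the following estimate at a single $p$-adic place, which does not use the Langlands correspondence.

\begin{thm}\label{jump}
Let $L$ be a finite extension of $\bQ_p$ with residue field $\bF\supset\bF_q$, and let $M$ be an overconvergent $F$-isocrystal of rank $r$ on $C$ with coefficients in $L$.
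\begin{enumerate}
\item Let $S$ be the set of closed points at which the smallest slope of $M$ is larger than at the generic point. Then $|S|_{\bF}\leq 10\,q^{\lfloor r/2\rfloor}\chi(C,M)$.
\item Suppose that $M$ has exactly two generic slopes, with multiplicities $r_1$ and $r_2$. Let $S$ be the set of closed points at which $M$ is isoclinic. Then
\[
\Bigl(\frac1{q^{r_1}-1}+\frac1{q^{r_2}-1}\Bigr)|S|_{\bF}\leq\chi(C,M).
\]
In particular $|S|_{\bF}\leq\frac12(q^{r/2}-1)\chi(C,M)$.
\end{enumerate}
\end{thm}

Example~\ref{sharp} gives equality in (2) in every even rank. We do not know whether, for even $r$, the last inequality of (2) remains true when there are three or more generic slopes. In that case we obtain it only up to an absolute constant.

The mere finiteness of $S$ in Theorem~\ref{curve} follows from Abe's companions \cite{Abe} and the semicontinuity of Newton polygons. Tsuzuki \cite[Theorem 3.3]{Tsuzuki:constancy} and Kedlaya \cite[Corollary 5.4.4]{Kedlaya:II} bounded the number of points where a Newton polygon jumps, using congruences for $L$-functions. Their bounds grow with the residue field of the coefficients. Rojas-Le\'on \cite{RL} gave an effective criterion for finite $\ell$-adic monodromy, which tests all points up to a certain degree. Closest in shape to Theorem~\ref{jump} is the work of Lu, Sheng and Zuo \cite{LSZ} on semistable families of curves of genus $h$ with nonzero Kodaira--Spencer map and positive generic $p$-rank. They bound the number of fibers of $p$-rank zero by $O(h^2p^h\chi)$, and by $\frac{p-1}2\chi$ if $h=1$.

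As in the case of elliptic curves, we compare a Hasse invariant with a Kodaira--Spencer map. Our choice of a lattice generalizes the Frobenius untwisting of $p$-divisible groups due to Xia \cite{Xia}, which was applied to local systems of rank two in \cite{KYZ} and \cite{Lam}. It terminates by a theorem of Tsuzuki \cite{Tsuzuki:minimal}. The exponent $\lfloor r/2\rfloor$ comes from two competing estimates for the nilpotent part of Frobenius on this lattice.

Section~\ref{pre} collects the results that we quote. Theorems~\ref{jump}, \ref{curve} and~\ref{isotrivial} are proved in Sections~\ref{proof of jump}, \ref{proof of curve} and~\ref{proof of isotrivial}, respectively.

\subsection*{Notation}
We write $q=p^a$, and $\varphi$ is the absolute $p$-power Frobenius. We regard $\overline{\bQ}$ as a subfield of $\overline{\bQ}_p$. For a real number $t$ we put $t^+=\max\{t,0\}$.

\section{Preliminaries}\label{pre}
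Our conventions are those of \cite[Section 9]{Kedlaya:notes}. An overconvergent $F$-isocrystal with coefficients in a finite extension $L$ of $\bQ_p$ is an overconvergent isocrystal with a Frobenius structure for $\varphi$ and a compatible $\bQ_p$-linear action of $L$. Coefficients in $\overline{\bQ}_p$ are obtained by passing to the limit. Ranks and multiplicities of slopes are counted over $L$. The slopes at a closed point are the normalized valuations of the Frobenius eigenvalues. By the Grothendieck--Katz theorem, the Newton polygon at a closed point lies on or above the generic one and has the same endpoints, and the two polygons agree on a dense open set.

Every object has a constant twist whose determinant has finite order. We use the following cases of Deligne's conjecture on companions, which rest on the work of L.~Lafforgue, Deligne and Drinfeld.

\begin{thm}[\cite{Abe}, \cite{AE}, \cite{Kedlaya:I}]\label{companions}
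Let $M$ be an irreducible overconvergent $F$-isocrystal on $X$ with coefficients in $\overline{\bQ}_p$ and determinant of finite order.
\begin{enumerate}
\item The characteristic polynomials of Frobenius have coefficients in one number field. Their roots have absolute value $1$ at every place not above $p$.
\item For $\ell\neq p$ and any embedding $\overline{\bQ}\to\overline{\bQ}_\ell$, there is an irreducible continuous $\overline{\bQ}_\ell$-representation of $\pi_1(X)$ with the same characteristic polynomials.
\item If $X$ is a curve and $\iota$ is an automorphism of $\overline{\bQ}$, there is an irreducible overconvergent $F$-isocrystal $M^\iota$ whose characteristic polynomials are the images under $\iota$ of those of $M$.
\end{enumerate}
\end{thm}

Taking twists and sums, we define a semisimple $M^\iota$ for every $M$ on $C$ with algebraic Frobenius eigenvalues.

\begin{lem}\label{descent}
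Let $M$ be a semisimple overconvergent $F$-isocrystal on $C$ with coefficients in $\overline{\bQ}_p$. If its characteristic polynomials have coefficients in a finite extension $L_0$ of $\bQ_p$, then $M$ is defined over a finite totally ramified extension of $L_0$.
\end{lem}

\begin{proof}
A semisimple object is determined by its characteristic polynomials \cite[Proposition A.4.1]{Abe}, so $M$ is isomorphic to its conjugates over $L_0$. Restriction of coefficients therefore gives a semisimple $N$ over $L_0$ such that $N\otimes\overline{\bQ}_p$ is a multiple of $M$. If $L/L_0$ is totally ramified of sufficiently divisible degree, local class field theory shows that $\operatorname{End}(N)\otimes L$ is a product of matrix algebras over fields. Each irreducible summand of $N\otimes L$ then becomes, over $\overline{\bQ}_p$, the multiplicity-free sum of one Galois orbit of irreducible objects. Hence $M$ comes from a sum of such summands.
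\end{proof}

Next we describe how $\chi=\chi(C,M)$ enters. By the $p$-adic local monodromy theorem, $M$ defines at each $z\in\overline C\smallsetminus C$ a representation of inertia with finite image, and $M$ becomes unipotent over any extension that trivializes it. Choose a finite Galois extension of the local field at $z$ whose inertia group is this finite image. Its largest upper ramification break is $b_z$. By weak approximation and Krasner's lemma, there is a finite separable morphism
\[
f\colon C'\to\overline C
\]
from a connected smooth projective curve which induces the chosen extension at every point above every $z$. It may be ramified over $C$. Put $d=\deg f$ and $D'=C'\smallsetminus f^{-1}(C)$. The pullback of $M$ extends to an $F$-isocrystal on $C'$ with logarithmic poles along $D'$, and the extension is functorial \cite[Theorem 6.4.5]{Kedlaya:semistable}.

Let $\Omega$ be the line bundle on $C'$ that equals $f^*\Omega^1_C$ on $f^{-1}(C)$ and $\Omega^1_{C'}(\log D')$ near $D'$. Consider a point above $z$ with ramification index $e$ and lower ramification groups $G_i$. There the map $f^*\Omega^1_{\overline C}(\log(\overline C\smallsetminus C))\to\Omega$ vanishes to order $\sum_{i\geq1}(\#G_i-1)\leq eb_z$. Therefore
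\begin{equation}\label{omega}
\deg\Omega\leq d\chi ,
\end{equation}
where degrees on $C'$ are taken over $\bF_q$.

\begin{lem}\label{chi}
Companions on $C$ have the same $\chi$.
\end{lem}

\begin{proof}
Let $N$ be a companion of $M$. Their pullbacks to $f^{-1}(C)$ have conjugate $L$-functions, hence the same Euler characteristic. By the Grothendieck--Ogg--Shafarevich formula, which holds for both kinds of coefficients (see \cite{Kedlaya:I}), they have the same total Swan conductor. So $f^*N$ is tame, and the breaks of $N$ at $z$ are at most $b_z$. Now exchange $M$ and $N$.
\end{proof}

Finally, let $\cO$ be a Cohen ring of $\bF_q(C)$ with a Frobenius lift. The generic fiber $M_\eta$ of $M$ is a vector space over $\cO[1/p]$ with a connection $\nabla$ and a semilinear Frobenius $F$. It has a slope filtration stable under $\nabla$, $F$ and $L$. We write $M_1$ for its first step, the part of smallest slope.

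\begin{thm}[Tsuzuki]\label{pbq}
If $M$ is irreducible with coefficients in $L$, every nonzero subspace of $M_\eta$ stable under $\nabla$ and $F$ has nonzero intersection with $M_1$.
\end{thm}

Indeed, by \cite[Theorem 3.27]{Tsuzuki:minimal}, an irreducible overconvergent $F$-isocrystal on a curve is pure of bounded quotient: the bounded solutions on the generic disc have a single Frobenius slope. Isoclinic objects have only bounded solutions, so all nonzero isoclinic quotients of the generic fiber have the largest slope. Dually, all nonzero isoclinic subobjects have the smallest slope. This also applies to $M$, since forgetting $L$ gives a sum of copies of one irreducible object. To obtain the statement above, apply it to the first step of the slope filtration of the given subspace.

\section{The proof of Theorem~\ref{jump}}\label{proof of jump}
Let $S$ be as in (1) or (2). It is finite, and we may assume that it is nonempty. Put $w=|S|_{\bF}$. After a totally ramified extension of $L$, all generic slopes are valuations of elements of $L$.

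Replace $M$ by an irreducible constituent in which the smallest generic slope occurs. This does not increase $r$ or $\chi$. The constituent is not generically isoclinic, because its smallest slope jumps on $S$. In case (2) it is still isoclinic on $S$, and it has two generic slopes whose multiplicities have not increased. Multiplying $F$ by an element of $L^\times$, we reach the following situation:
\begin{quote}
$M$ is irreducible, its smallest generic slope is $0$, with multiplicity $r_1<r$, and all its slopes at points of $S$ are positive.
\end{quote}
We keep $f$ and $\Omega$ from Section~\ref{pre}, and fix a uniformizer $\pi$ of $L$.

In this section, a \emph{bundle} is a vector bundle on $C$ together with an extension to $C'$ of its pullback, both carrying compatible actions of $\bF$. Subbundles are saturated. They correspond to the submodules of the generic fiber over $\bF_q(C)\otimes_{\bF_p}\bF$. We normalize rank, degree and slope by
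\[
\rk\cB=\frac{\rk_{\cO_C}\cB}{[\bF:\bF_q]},\qquad
\deg\cB=\frac{\deg_{C'}\cB}{d\,[\bF:\bF_q]},\qquad
\mu(\cB)=\frac{\deg\cB}{\rk\cB},
\]
and $\mu_{\max}(\cB)$ is the largest slope of a nonzero subbundle.

The ring $\bF_q(C)\otimes_{\bF_p}\bF$ is a product of $a$ fields of degree $[\bF:\bF_q]$ over $\bF_q(C)$. Hence every bundle is the sum of $a$ \emph{components}, and all normalized ranks are integers. Pullback by $\varphi$ permutes the components cyclically and multiplies degrees by $p$. Tensoring with $\Omega$ raises slopes by at most $\chi$, by \eqref{omega}. A map $F\colon\varphi^*\cB\to\cB$ is called \emph{nilpotent on $S$} if some iterate vanishes on the fibers at all points of $S$. This property passes to stable subbundles and to the quotients by them.

The first lemma is a quantitative counterpart of R\"ossler's ampleness theorem for Hodge bundles \cite{Rossler}.

\begin{lem}\label{negative}
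Let $\cB$ be a bundle of rank $t>0$ with an injective map $F\colon\varphi^*\cB\to\cB$ that is nilpotent on $S$. Then $\mu_{\max}(\cB)\leq-w/(p^t-1)$.
\end{lem}

\begin{proof}
Let $\cB'\neq0$ be an $F$-stable subbundle. The cokernel of $\varphi^*\cB'\to\cB'$ is torsion. Its fiber at $x\in S$ is a nonzero module over $\bF_q(x)\otimes_{\bF_p}\bF$, so it has dimension at least $[\bF\cdot\bF_q(x):\bF_q]$ over $\bF_q$. Taking degrees, we get
\begin{equation}\label{hasse}
(1-p)\deg\cB'\geq w.
\end{equation}

Put $\lambda=\sup_np^{-n}\mu_{\max}(\varphi^{n*}\cB)$. This is finite, since on $C'$ we can embed $\cB$ in a sum of line bundles. Given $\epsilon>0$, choose $n$ and a subbundle $\cB_0\subset\varphi^{n*}\cB$ with $\mu(\cB_0)\geq p^n(\lambda-\epsilon)$. Subbundles of $\varphi^{i*}\cB_0$ have slope at most $p^{n+i}\lambda$. Hence its nonzero quotient bundles have slope at least $p^{n+i}(\lambda-t\epsilon)$.

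Equip $\varphi^{n*}\cB$ with $\varphi^{n*}F$. Let $\cB_i$ be the subbundle spanned by the images of $\cB_0,\varphi^*\cB_0,\dots,\varphi^{i*}\cB_0$ under the iterates of this map. The $\cB_i$ increase strictly until they reach a stable subbundle $\cB_m$. Put $\cB_{-1}=0$ and $t_i=\rk\cB_i/\cB_{i-1}$. As $\varphi^{i*}\cB_0\to\cB_i/\cB_{i-1}$ is generically surjective,
\[
\deg\cB_m\geq p^n(\lambda-t\epsilon)\sum_{i=0}^mt_ip^i .
\]
Let $\cB'\subset\cB$ be the saturation of the image of $\cB_m$ under $F^n\colon\varphi^{n*}\cB\to\cB$. Since $\varphi^{n*}F$ is generically bijective on $\cB_m$, we have $\varphi^{n*}\cB'=\cB_m$. In particular $\cB'$ is $F$-stable, and \eqref{hasse} gives
\[
(\lambda-t\epsilon)\sum_{i=0}^m t_ip^i\leq-\frac{w}{p-1}.
\]
The $t_i$ are positive integers with sum at most $t$, so $\sum t_ip^i\leq(p^t-1)/(p-1)$. Thus $\lambda-t\epsilon\leq-w/(p^t-1)$ for every $\epsilon>0$.
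\end{proof}

A \emph{lattice} is a finitely generated $\cO\otimes_{\bZ_p}\cO_L$-submodule $\Lambda\subset M_\eta$ that spans $M_\eta$ and is stable under $\nabla$ and $F$. Lattices exist. To see this, let the $i$-th graded piece of the slope filtration have slope equal to the valuation of $c_i\in\cO_L$, with $c_1=1$. That piece is unit-root for $c_i^{-1}F$, so it contains a $\nabla$-stable $\cO\otimes\cO_L$-lattice $T_i$ on which the linearization of $c_i^{-1}F$ is bijective. Split the filtration linearly over $\cO\otimes L$. Then $\bigoplus_ip^{iN}T_i$ is a lattice for large $N$.

\begin{lem}\label{chain}
The lattices $\Lambda$ with a given intersection $\Lambda\cap M_1$ satisfy the ascending chain condition.
\end{lem}

\begin{proof}
Let $\Lambda_\infty$ be the union of an infinite strictly increasing chain. Over a complete discrete valuation ring, a torsion-free module of finite rank is the sum of a free module and a divisible one. As $\Lambda_\infty$ is not finitely generated, the subspace $\bigcap_np^n\Lambda_\infty$ is nonzero. It is stable under $\nabla$ and $F$ and meets $M_1$ trivially. This contradicts Theorem~\ref{pbq}.
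\end{proof}

\begin{lem}\label{bundle}
A lattice $\Lambda$ defines a bundle $\cV$ with generic fiber $\Lambda/\pi\Lambda$, a connection $\nabla\colon\cV\to\cV\otimes\Omega$, and a map $F\colon\varphi^*\cV\to\cV$. The map $F$ is horizontal for the canonical connection on $\varphi^*\cV$, and it is nilpotent on $S$. Each component of $\cV$ has rank $r$ and degree $0$.
\end{lem}

\begin{proof}
Lift a small affine open subset of $C$ to a smooth $p$-adic formal scheme $\operatorname{Spf}R$ with a Frobenius lift. There $M$ is a finite projective $R\otimes L$-module. Its intersection with $\Lambda$ is a finite reflexive module over the regular two-dimensional ring $R\otimes\cO_L$, so it is projective. It is stable under $\nabla$ and $F$. These modules define a locally free $F$-crystal on $C$.

The same construction applies on $C'$ to the logarithmic extension of $f^*M$ and the pullback of $\Lambda$. Near a point of $D'$ with parameter $t$, we use the Frobenius lift $t\mapsto t^p$. Over $f^{-1}(C)$ the result is the pullback of the first crystal, because the two have the same generic lattice. Evaluating the crystals on $C$ and $C'$ and reducing modulo $\pi$ gives $\cV$, $\nabla$ and $F$.

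Horizontality holds because the differential of a Frobenius lift is divisible by $p$. The fiber of the crystal at $x\in S$ has positive slopes, so its Frobenius is nilpotent modulo $p$. Finally, the determinant of Frobenius over $R\otimes\cO_L$ becomes a unit after inverting $p$. On each component it is therefore a power of $\pi$ times a unit. Dividing by these powers identifies the determinant of each component of $\cV$ with the pullback by $\varphi$ of the determinant of the preceding one. So the degree $\delta$ of any component satisfies $\delta=p^a\delta$.
\end{proof}

The kernel of $F$ is horizontal. By Cartier descent at the generic point, it equals $\varphi^*\cK$ for a subbundle $\cK\subset\cV$. Put $\cH=\cV/\cK$. Then $F$ factors through a horizontal injection $\varphi^*\cH\to\cV$, and it induces a map $F\colon\varphi^*\cH\to\cH$ that is nilpotent on $S$.

Let $\cN\subset\cV$ be the subbundle defined by $\Lambda\cap M_1$. Generically, $F$ is bijective on $\cN$ and nilpotent on $\cV/\cN$. Let $\cH^\circ$ be the saturation of the image of $\cN$ in $\cH$. Its components have rank $r_1$. Apply Lemma~\ref{negative} to $\cH^\circ$, which has rank $ar_1$, and to its determinant over $\cO_C\otimes\bF$, which has rank $a$. This gives
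\begin{equation}\label{unitroot}
\mu_{\max}(\cH^\circ)\leq-\frac{w}{q^{r_1}-1},\qquad
\deg\cH'\leq-\frac{w}{q-1}\quad\text{for each component $\cH'$ of $\cH^\circ$}.
\end{equation}

Suppose that $\cB\subset\cK$ is a nonzero $\nabla$-stable subbundle. Let $\Lambda_{\cB}\subset\Lambda$ be the preimage of its generic fiber. As $F(\Lambda_{\cB})\subset\pi\Lambda$, the module
\begin{equation}\label{enlarge}
\pi^{-1}\Lambda_{\cB}\supsetneq\Lambda
\end{equation}
is again a lattice. It has the same intersection with $M_1$ as $\Lambda$, because $\cK\cap\cN=0$.

\begin{proof}[Proof of Theorem~\ref{jump}(2)]
Consider the lattices $\Lambda$ such that $\Lambda\cap M_1=T_1$ and the linearization of $c_2^{-1}F$ is bijective on $\Lambda/T_1$. The construction above provides one, and by Lemma~\ref{chain} we can take a maximal one. Now $F$ vanishes on $\cV/\cN$. So $\cH=\cH^\circ$, and $\cK$ is generically a complement of $\cN$. If $\cK$ were $\nabla$-stable, \eqref{enlarge} with $\cB=\cK$ would give a larger lattice of the same kind, since it replaces $\Lambda/T_1$ by $\pi^{-1}(\Lambda/T_1)$. Hence $\nabla$ induces a nonzero linear map
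\[
\cK\to\cH\otimes\Omega .
\]

The inverse of the linearized Frobenius, multiplied by $c_2$, is integral on $\Lambda$. This is seen from its block triangular matrix. Call it $V$. Modulo $\pi$, the map $V$ lands in $\varphi^*\cK$ and is generically bijective on the quotient by $\cN$. So its image is generically $\varphi^*\cK$.

Equip $M^\vee$ with the transpose of $V$ as Frobenius. Its smallest generic slope is $0$, with multiplicity $r_2$. Its slopes on $S$ are positive, since $M$ is isoclinic there. The dual of $\Lambda$ is a lattice in it, for which the bundles $\cH$ and $\cH^\circ$ are both $\cK^\vee$. Thus \eqref{unitroot} gives $\mu_{\max}(\cK^\vee)\leq-w/(q^{r_2}-1)$. The slope of the image of $\cK\to\cH\otimes\Omega$ is therefore at least $w/(q^{r_2}-1)$, and it is at most $\chi-w/(q^{r_1}-1)$. This proves the first inequality. The second follows from the convexity of $t\mapsto1/(q^t-1)$.
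\end{proof}

For part (1), we take $\Lambda$ maximal among all lattices with $\Lambda\cap M_1=T_1$. By \eqref{enlarge}, $\cK$ then contains no nonzero $\nabla$-stable subbundle. Put
\[
\theta(k)=k(k+2)/2 .
\]
The next lemma uses the filtration familiar from the study of Frobenius pullbacks of vector bundles, as in \cite{JRXY}.

\begin{lem}\label{kernel}
Let $\cB\subset\cV$ be a $\nabla$-stable subbundle, and put $k=\rk(\cB\cap\cK)$. Then
\[
\deg(\cB\cap\cK)\leq\theta(k)\chi .
\]
If $k=1$ and $\cB$ maps into $\cH^\circ$, then $\deg(\cB\cap\cK)\leq\chi-w/(q^{r_1}-1)$.
\end{lem}

\begin{proof}
Put $\cB^0=\cB$ and $\cB^1=\cB\cap\cK$. For $n\geq1$, let $\cB^{n+1}$ consist of the sections $s$ of $\cB^n$ with $\nabla s\in\cB^n\otimes\Omega$. The connection induces linear injections
\[
\cB^n/\cB^{n+1}\to(\cB^{n-1}/\cB^n)\otimes\Omega .
\]
So $\cB^n/\cB^{n+1}$ embeds in $\cH\otimes\Omega^{\otimes n}$, and the ranks $t_n$ of these quotients are non-increasing. The intersection of the $\cB^n$ is a $\nabla$-stable subbundle of $\cK$, so it is zero. If $k=1$, then $\cB^1$ embeds in $(\cB/\cB^1)\otimes\Omega$, and the last assertion follows from \eqref{unitroot}.

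We claim that $\mu_{\max}(\cH)\leq\chi/2$. Take a subbundle of $\cH$ of maximal slope, and let $\cB$ be the saturation of the image in $\cV$ of its pullback by $\varphi$. This $\cB$ is generically spanned by horizontal sections, so its $p$-curvature is zero. It follows that $\cB^p$ is $\nabla$-stable, hence zero. As $t_0\geq\dots\geq t_{p-1}$, we obtain
\[
p\,\mu_{\max}(\cH)\leq\mu(\cB)\leq\mu_{\max}(\cH)+\frac{p-1}2\,\chi ,
\]
which is the claim.

For a general $\cB$, the nonzero terms among $t_1,t_2,\dots$ come first and have sum $k$. Therefore
\[
\deg\cB^1\leq\sum_{n\geq1}t_n\Bigl(\frac12+n\Bigr)\chi\leq\Bigl(\frac k2+\frac{k(k+1)}2\Bigr)\chi=\theta(k)\chi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jump}(1)]
Starting from a component $\cV_0$ of $\cV$, let $\cV_{i+1}$ be the saturation of $F(\varphi^*\cV_i)$. Each $\cV_i$ is $\nabla$-stable and lies in a single component. Put $\cK_i=\cV_i\cap\cK$ and $k_i=\rk\cK_i$. Then
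\[
\rk\cV_{i+1}=\rk\cV_i-k_i,\qquad
\deg\cV_i\leq\deg\cK_i+p^{-1}\deg\cV_{i+1}.
\]
Every $\cV_i$ contains a component of $\cN$, and equals it for large $i$. So $\sum_ik_i=r-r_1>0$. Call the largest $i$ with $k_i\neq0$ the \emph{last index}. If $u$ is the last index, comparison of ranks shows that $\cV_u/\cK_u$ is a subsheaf of full rank of a component of $\cH^\circ$. Since $\deg\cV_0=0$, we deduce from \eqref{unitroot} that
\begin{equation}\label{basic}
\frac{p^{-u}\,w}{q-1}\leq\sum_{i=0}^up^{-i}\deg\cK_i .
\end{equation}

We now choose $\cV_0$. Among the $a$ possible sequences, let $(\cV^*_i)$ be one whose last index $u^*$ is largest, and put $\cK^*=\cV^*_{u^*}\cap\cK\neq0$. Let $\cV_0$ be the component of $\cV$ that contains $\cK^*$. From now on, $\cV_i$, $\cK_i$, $k_i$ and $u$ refer to the sequence starting at this $\cV_0$.

Put $n=\lfloor u^*/a\rfloor+1$. We have $\cV_0\supset\cV_a\supset\cV_{2a}\supset\cdots$. Moreover $\cV^*_{u^*-a(n-1)}\subset\cV_0$, so $\cV^*_{u^*}\subset\cV_{a(n-1)}$. Hence
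\[
\cK_0\supset\cK_a\supset\dots\supset\cK_{a(n-1)}\supset\cK^*,
\qquad a(n-1)\leq u\leq u^*<an .
\]
Put $n'=n$ if $u=a(n-1)$, and $n'=n+1$ otherwise. Let $j$ be the number of $m$ with $k_{am}\geq2$, and set
\[
h=\min\{n',\,r_1+j\},\qquad\Sigma=\sum_ip^{-i}\theta(k_i).
\]
We claim that
\begin{equation}\label{two}
\frac{q^{1-h}\,w}{q-1}\leq\Sigma\,\chi .
\end{equation}
If $h=n'$, this follows from \eqref{basic} and Lemma~\ref{kernel}, because $u\leq a(n'-1)$. Otherwise $h=r_1+j\leq n$. For $j\leq m<h$, the bundle $\cK_{am}$ then has rank one, so it equals $\cK^*$. The last part of Lemma~\ref{kernel}, applied to $\cV^*_{u^*}$, shows that its degree is at most $\theta(1)\chi-w/(q^{r_1}-1)$. Inserting this in \eqref{basic} gives
\[
0\leq\Sigma\,\chi-\frac{w}{q^{r_1}-1}\sum_{m=j}^{h-1}q^{-m}
=\Sigma\,\chi-\frac{q^{1-h}\,w}{q-1}.
\]
This proves \eqref{two}.

It remains to bound $h$ and $\Sigma$. Put $k'=\sum_{a\nmid i}k_i$ and $e=(k_0-2)^++(k'-1)^+$. We have $\sum_mk_{am}\geq n+j+(k_0-2)^+$. Since $n'>n$ forces $k'\geq1$, we also have $k'\geq(n'-n)+(k'-1)^+$. Adding these,
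\[
r\geq r_1+j+n'+e\geq2h+e,
\qquad\text{so}\qquad h\leq\lfloor r/2\rfloor-\lfloor e/2\rfloor .
\]
In $\Sigma$, the terms with $a\mid i$ have $k_i\leq k_0$, and the others have $p^{-i}\leq\frac12$. As $\theta$ is increasing and convex with $\theta(0)=0$,
\[
(1-q^{-1})\Sigma\leq\theta(k_0)+\tfrac12\theta(k')\leq\theta(e+2)+\tfrac34\leq10\cdot2^{\lfloor e/2\rfloor}.
\]
The last inequality is checked directly for $e\leq4$, and it propagates because $\theta(e+4)\leq2\theta(e+2)$ for $e\geq3$. Now \eqref{two} yields
\[
w\leq q^h(1-q^{-1})\Sigma\,\chi\leq10\,q^{\lfloor r/2\rfloor}\chi.\qedhere
\]
\end{proof}

\begin{rem}
If the Newton polygon of $M$ at $x$ is not the generic one, then the smallest slope of some $\bigwedge^iM$ jumps at $x$. So Theorem~\ref{jump} also bounds the number of closed points in the whole jumping locus, linearly in $\chi$ and independently of $L$.
\end{rem}

\section{The proof of Theorem~\ref{curve}}\label{proof of curve}
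It is enough to prove the inequalities for $|S|_{\bF}$. Indeed, some irreducible constituent of $M$ is not absolutely unit-root. By Theorem~\ref{companions}(1), a twist of it has its characteristic polynomials over a number field. Applying the inequalities for $|S|_{\bF}$ to this twist gives those for $\#S$.

So let $E$ and $\bF$ be as in the statement. There are an irreducible constituent $P$ of $M$ and an automorphism $\iota$ of $\overline{\bQ}$ such that $P^\iota$ is not isoclinic at some closed point. Then $P^\iota$ is not generically isoclinic. On the other hand, it is isoclinic at every point of $S$.

By Lemma~\ref{descent}, $M^\iota$ is defined over a finite extension $L$ of $\bQ_p$ with residue field $\bF$. Let $N$ be an irreducible summand over $L$ that contains $P^\iota$ after extension of scalars. The constituents of $N\otimes\overline{\bQ}_p$ are conjugates of $P^\iota$ over $L$, so they all have the same Newton polygons. Thus $N$ is isoclinic on $S$ but not generically isoclinic. In particular its smallest slope jumps at every point of $S$. Its rank is at most $r$, and $\chi(C,N)\leq\chi(C,M)$ by Lemma~\ref{chi}. The two inequalities now follow from the two parts of Theorem~\ref{jump}. \qed

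\begin{exam}\label{sharp}
Let $p$ be odd, $r=2s$ and $n=as$. We construct $C$ and $M$ satisfying \eqref{equality} with $\bF=\bF_q$. For $n=1$, take the Legendre family. It has $\chi=1$ and $(p-1)/2$ supersingular geometric fibers.

For $n\geq2$ we use Shimura curves, whose large supply of supersingular points was exploited by Ihara \cite{Ihara}. The point is to descend such a curve from $\bF_{p^n}$ to $\bF_q$, at the cost of raising the rank from $2$ to $2s$.

Let $\varpi$ be a root of $T^2-T+p$. Put $E_1=\bQ(\varpi)$ and $\beta=\varpi/\overline\varpi$. The prime $p=\varpi\overline\varpi$ splits in $E_1$. For each prime power $m=\ell^k>1$ exactly dividing $n$, we need a prime $t\neq p$ such that $t\equiv1\pmod{2m}$, $p$ is not an $\ell$-th power modulo $t$, and $\beta$ is an $m$-th power in $\cO_{E_1}/t$. The Chebotarev theorem provides one, as follows.
\begin{itemize}
\item Suppose $E_1\not\subset\bQ(\mu_{2m},p^{1/\ell})$. As $p$ is odd, $p^{1/\ell}\notin\bQ(\mu_{2m})$. So we can satisfy the first two conditions with $t$ inert in $E_1$. Then $\beta$ has norm $1$, so it is a $(t-1)$-th power in $\bF_{t^2}$.
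\item Otherwise $\ell$ is odd and different from $p$, since $E_1$ is ramified at some odd prime other than $p$. By Kummer theory over $E_1(\mu_m)$, we can take $t$ split in that field, with $\varpi$ and $\overline\varpi$ having the same $m$-th power residue symbol, of order $m$, at a prime above $t$.
\end{itemize}
Take the subfield of degree $m$ of $\bQ(\mu_t)$ for each $m$. Their compositum is a totally real cyclic field of degree $n$ in which $p$ is inert. Let $E_n$ be its compositum with $E_1$, and let $\gamma\in\operatorname{Gal}(E_n/E_1)$ be the Frobenius at $p$. By construction, $\beta$ is a local norm from $E_n$ at all places of $E_1$ not above $p$.

Let $b$ be either $\varpi\overline\varpi^{\,n-1}$ or $\overline\varpi^{\,n}$. Honda--Tate theory \cite{Tate} gives an abelian variety $A_b$ of dimension $n$ over $\bF_p$ on which $E_1[\Pi]/(\Pi^n-b)$ acts up to isogeny, with $\Pi$ acting as Frobenius. Its $E_1$-linear endomorphisms over $\bF_{p^n}$ form a central simple algebra of degree $n$ over $E_1$. This algebra has invariant $\operatorname{ord}_v(b)/n$ at $v\mid p$ and is split elsewhere. By the norm condition and the Skolem--Noether theorem, we can identify it, compatibly with $\Pi$, with the cyclic algebra
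\[
\bigoplus_{i=0}^{n-1}E_n\Pi^i,\qquad\Pi y=\gamma(y)\Pi,\qquad\Pi^n=b .
\]
The involution $y\mapsto\overline y$, $\Pi\mapsto p\Pi^{-1}$ is positive, so it is induced by a polarization \cite[Lemma 9.2]{Kottwitz}. That polarization is defined over $\bF_p$, because the adjoint of $\Pi$ is $p\Pi^{-1}$.

Let $A_0$ be the product of the two $A_b$. After an isogeny over $\bF_p$, its polarization has degree prime to $p$ and $\cO_{E_n}$ acts on it over $\bF_{p^n}$. The Galois action on endomorphisms makes $\cO_{E_n}$ an \'etale sheaf of rings on $\operatorname{Spec}\bF_p$. The group $A_0[\varpi^\infty]$ has height $2n$ and dimension $1$.

Fix $N\geq3$ prime to $p$. Consider the moduli scheme over $\bF_p$ of polarized abelian schemes $A$ with a compatible action of this sheaf of rings and an isomorphism $A_0[N]\cong A[N]$. Let $C_0$ be the connected component containing $A_0$. It has a rational point, so it is geometrically connected. Over $\overline{\bF}_p$ it is a component of the good reduction of a unitary Shimura variety, with signature $(1,1)$ at one real place and $(0,2)$ at the other $n-1$ places \cite[Section 5]{Kottwitz}. The definite signature rules out degeneration. So $C_0$ is a smooth projective curve of genus $g\geq2$.

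Over $\bF_{p^n}$, the group $A[\varpi^\infty]$ is a $p$-divisible $W(\bF_{p^n})$-module of dimension $1$ and relative height $2$. It is everywhere versal by the Serre--Tate theorem. Its Hodge line bundle $\omega$ lies in a summand of rank two and degree $0$ of the de Rham bundle, and the Kodaira--Spencer map is an isomorphism. Hence $\deg\omega=g-1$. The Hasse invariant is a section of $\omega^{p^n-1}$, and it has simple zeros by Lubin--Tate theory (compare \cite{Kassaei}). So $A[\varpi^\infty]$ is isoclinic at exactly $(p^n-1)(g-1)$ geometric points. Elsewhere it has slopes $0$ and $1/n$ with equal multiplicities.

Finally, let $C=C_0\otimes\bF_q$, and let $E\subset E_n$ be the fixed field of $\gamma^a$. The ring $\cO_E$ acts on $A$ over $C$. The field $E$ has two places above $p$, both with residue field $\bF_q$. Let $M$ be the rational Dieudonn\'e crystal of $A[\varpi^\infty]$ on $C$, with coefficients in the completion of $E$ at $\varpi$. It has rank $2s$, and its characteristic polynomials have coefficients in $E$. At the other place above $p$, they are the polynomials of the dual group $A[\overline\varpi^\infty]$. So $M$ is absolutely unit-root at its isoclinic points. It is not absolutely unit-root at any other point. Indeed, a constituent that has the slope $0$ at such a point and is isoclinic there would be unit-root everywhere, and no isoclinic point of $M$ has slope $0$. Hence
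\[
|S|_{\bF_q}=(q^s-1)(g-1)=\frac{q^{r/2}-1}2\,\chi(C,M).
\]
\end{exam}

\section{The proof of Theorem~\ref{isotrivial}}\label{proof of isotrivial}
First suppose that $M$ is irreducible with determinant of finite order, and let $\rho$ be its $\ell$-adic companion. Let $S$ be the given set of closed points of $C$, which is nonempty. At a point of $S$, the ratios of the Frobenius eigenvalues of $M|_C$ are units above $p$, and their product is a root of unity. So the eigenvalues themselves are units at all places above $p$.

Let $P$ be an irreducible constituent of $M|_C$. It is absolutely unit-root on $S$, hence everywhere by Theorem~\ref{curve}. Its determinant is a constant twist of an object of finite order. Evaluating at a point of $S$ shows that the constant is a unit at all places above $p$. Therefore every Frobenius eigenvalue of $P$, at every closed point of $C$, is a unit at all places above $p$. By Theorem~\ref{companions}(1) and Kronecker's theorem, it is a root of unity.

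We now argue as in \cite[Section 3]{Kos}. Since $\rho$ is defined over a finite extension of $\bQ_\ell$, these roots of unity have bounded order. By the Chebotarev theorem, only finitely many characteristic polynomials occur on $\rho(\pi_1(C))$. So this group has an open unipotent subgroup. As $C$ is a test curve, $\rho(\pi_1(X))$ has an open normal unipotent subgroup, and that subgroup is trivial because $\rho$ is irreducible. Thus $\rho$ has finite image. All Frobenius eigenvalues of $M$ on $X$ are therefore roots of unity, and $M$ is both unit-root and absolutely unit-root.

For general $M$, apply this to the twists of the irreducible constituents that have determinant of finite order. It shows that $M$ is absolutely unit-root. By \cite[Theorem 1.2]{Kos}, each of these twists is trivial on a finite \'etale covering. If $M$ is semisimple, it is a sum of constant twists of them, so it is isotrivial. If the constituents of $M$ already have determinants of finite order, then $M$ is unit-root, and the remaining assertions follow from \cite[Theorem 1.2]{Kos} applied to $M$ itself. \qed

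\begin{rem}
There is an $\ell$-adic consequence. Let $\mathcal F$ be an irreducible lisse $\overline{\bQ}_\ell$-sheaf of rank $r$ on $C$, with determinant of finite order and infinite monodromy. Then there are at most $10\,q^{\lfloor r/2\rfloor}\chi(C,\mathcal F)$ closed points at which all Frobenius eigenvalues are roots of unity, and at most $\frac{q-1}2\chi(C,\mathcal F)$ if $r=2$. Indeed, $\mathcal F$ has a crystalline companion by \cite{Abe}. The companion has the same $\chi$ by Lemma~\ref{chi}, and it is not absolutely unit-root by the argument above. So Theorem~\ref{curve} applies.
\end{rem}

\end{document}
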